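# A short proof of the resolution theorem for Spin(7)-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majewski proved that a compact Spin(7)-orbifold with codimension-four singularities has torsion-free resolutions, given regular harmonic resolution data and a further hypothesis called isentropicity. We give a short proof of this theorem, with the same solution and the same estimates, and we remove the isentropicity hypothesis. The only linear operator to be estimated is the orthogonal projection onto exact forms.

## 1. Introduction

### Known results

Joyce resolved flat Spin(7)-orbifolds [J1] and certain orbifolds with isolated singularities [J2]. At gluing scale $t$, his perturbation theorem needs a primitive of the torsion whose $L^2$-norm is much smaller than $t^4$. The natural gluing along a curved stratum of codimension four does not give such a bound.

In the $G_2$ case with isotropy $\{\pm1\}$, Joyce and Karigiannis [JK] improved the gluing by solving elliptic equations on Eguchi–Hanson space. Platt [P] treated resolutions of $T^7/\Gamma$ in weighted Hölder spaces.

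The general codimension-four Spin(7) theorem is due to Majewski [M1], and his is the only proof I know. It rests on a uniformly bounded right inverse of $d+d^*$, built in the long companion paper [M2] from Fredholm theories on three model spaces and a linear gluing sequence. *Isentropicity* is the vanishing of the obstruction map in that sequence.

### Set-up

A 4-form in dimension eight is *admissible* if it is pointwise linearly equivalent to the Cayley form. It then determines a metric and an orientation. We use three standard facts [J3, §10.5].

- An admissible form is torsion-free if and only if it is closed (Fernández).
- There is a smooth equivariant retraction $\Theta$ onto the admissible forms from a neighbourhood of them.
- The tangent space to the admissible forms at $\Omega$ contains the anti-self-dual 4-forms.

Let $(X,\Phi)$ be a compact connected torsion-free Spin(7)-orbifold with metric $g_X$. Assume that its singular set $S$ is a closed manifold of codimension $m\in\{4,6,8\}$. Along $S$, let $X$ be modelled on $\mathbb R^{8-m}\times\mathbb R^m/\Gamma$, with $\Gamma$ acting freely on $\mathbb R^m\setminus0$. The main case is $m=4$, $\Gamma\subset \mathrm{Sp}(1)$.

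Let $\pi:N_0\to S$ be the bundle of normal cones, with radius $r$, dilations $D_R$ and Euler field $E$. The exponential map identifies a tube $\{r\le4r_0\}$ with a neighbourhood of $S$, and $r$ extends to $X$ as the distance to $S$. Through the normal connection, $\Phi|_S$ defines an admissible form $\Phi_0$ on $N_0$.

A form on a bundle over $S$ has *vertical degree* $\le j$ if inserting any $j+1$ vertical vectors kills it. A form $\alpha$ defined for large $r$ has *order* $\nu$ if $R^{-\nu}D_R^*\alpha$ stays bounded in $C^\infty(\{1\le r\le2\})$ as $R\to\infty$. Orders add under products and are preserved by $d$ and $\iota_E$.

**Definition.** A *model* is a bundle $\pi:N\to S$ with connected fibres $M$, identified outside a compact *core* with $\{r>R_0\}\subset N_0$, together with an admissible form $\Phi_N$ making $\pi$ a Riemannian submersion. Let $\Phi_N^q$ and $\Phi_0^q$ be the components with $q$ vertical and $4-q$ horizontal legs. We require:

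- **(A1)** $d\Phi_N^q$ has vertical degree $\le q-1$.
- **(A2)** $\Phi_N^q-\Phi_0^q$ has order $q-m$.
- **(A3)** $H^3(M;\mathbb R)=0$ if $m<8$, and $\Phi_N^3=0$ if $m=4$.

Condition (A1) is adiabatic torsion-freeness, and (A2) is implied by the rate $-m$ condition of [M1].

The forms $\Phi_{N,t}=\sum_qt^q\Phi_N^q$ are admissible. Rescaling $t$, we take $R_0=1$. Define $X_t$ by removing $\{r\le t\}$ from $X$ and attaching the core of $N$ by $D_t$. On $X_t$, extend $r$ by the constant $t$ over the core.

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Fix $0<\lambda<1$, and let $\epsilon$ be a constant multiple of $t^\lambda$. Majewski's preglued structure is
$$\Omega_t=\Theta\big((1-\chi(r/\epsilon))\,\Phi_{N,t}+\chi(r/\epsilon)\,\Phi\big).$$
Its metric is denoted by $g$ and its Hodge star by $*$. Put
$$e=\epsilon^2+(t/\epsilon)^m .$$

### Results

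For tensors, the symbol $O(\cdot)$ includes all derivatives along $S$ and all scale-invariant derivatives across $S$. It is defined in §2.

**Theorem 1.** *For every model and all small $t$, there is a smooth anti-self-dual 4-form $\eta_t$ on $X_t$, orthogonal to the harmonic forms, such that $\Phi_t=\Theta(\Omega_t+\eta_t)$ is torsion-free. It is the only such form in a $C^0$-ball of universal radius, and it depends smoothly on $t$. For every $\delta>0$,*
$$d\Omega_t=O(e/\epsilon),\qquad \Phi_t-\Omega_t=O\big(t^{-\delta}e\,(1+r/\epsilon)^{-m}\big).$$
*As $t\to0$, $(X_t,\Phi_t)$ converges to $(X,\Phi)$ in the Gromov–Hausdorff sense, and smoothly on compact subsets of $X\setminus S$.*

**Proposition 2.** *Let $m=4$, and let $\zeta$ be a regular harmonic self-dual 2-form on $S$ with values in the McKay local system. Then the associated bundle $N_\zeta$ of Kronheimer's ALE spaces is a model.*

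**Corollary 3.** *Let $1-m<\beta<0$, $0<\alpha<1$, $\kappa\in\mathbb R$, and*
$$\vartheta<\min\Big\{\lambda(2-\beta),\ \ (1-\lambda)m-\lambda\beta,\ \ \tfrac m2-\kappa+\lambda,\ \ \tfrac m2-\kappa+(1-\lambda)m-\lambda\Big\}.$$
*Then, in the norms of [M1],*
$$\|d\Omega_t\|_{\mathfrak C^{0,\alpha}_{\beta-1;t}}+\|\Phi_t-\Omega_t\|_{\mathfrak D^{1,\alpha}_{\beta;t}}\le Ct^\vartheta .$$

Together these give the main existence theorem of [M1]. What is new is the proof, the removal of isentropicity, and the pointwise estimate with all derivatives. Proposition 2 is Majewski's, and we reprove it in §6. No result of [M1] or [M2] is used.

### The idea

We never invert $d+d^*$. Following Joyce, we write $d\Omega_t=d\phi$ with $\phi$ small and seek an anti-self-dual correction. The equation then involves only the orthogonal projection $P$ onto exact forms. On $L^2$ this has norm one, however small the eigenvalues of the Laplacian are.

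Lie derivatives commute with $d$, so the bound passes to derivatives. This is the classical device of tangential, or conormal, regularity. Weights are supplied by the mean value inequality on the fixed orbifold. In particular, Theorem 1 needs no elliptic theory on a noncompact space.

Constants $C$ are independent of $t$, and $t$ is always sufficiently small. We write $\Omega=\Omega_t$.

## 2. Scale-invariant charts

A *fibred chart* is a chart $(x,y)$ onto the closed unit ball of $\mathbb R^{8-m}\times\mathbb R^m$ in which $x$ is pulled back from $S$. Cover $X_t$ by the following *boxes*, each with a scale $\ell$:

- finitely many fibred charts covering the core and $\{r\le4\}$ in $N$, with $\ell=t$;
- for each $\ell=2^{-j}r_0\ge2t$ with $j\ge 0$, the images under $D_\ell$ of finitely many fixed fibred charts that cover $\{1\le r\le2\}\subset N_0$ and lie in $\{\frac12<r<4\}$;
- finitely many charts of $X\setminus S$ covering $\{r\ge r_0\}$, with $\ell=1$.

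On each box $r\asymp\ell$, and there are boundedly many boxes of each scale. We express tensors in the coframe $dx^i,\ \ell\,dy^a$. A tensor is $O(h)$ if, for each $k$, the $(x,y)$-derivatives of its components up to order $k$ are bounded by $C_kh$, uniformly in the box and in $t$.

Three rules follow directly.

- **(R1)** A form on $N$ of order $\nu$ and vertical degree $\le j$ is $O((r/t)^\nu r^{-j})$ on the tube in $X_t$.
- **(R2)** A smooth orbifold form vanishing to order $j$ along $S$ is $O(r^j)$ on $\{r\ge2t\}$.
- **(R3)** If $\alpha=O(h)$, then $d\alpha=O(h/r)$.

The stratum $S$ is totally geodesic. By the Jacobi equation, the differential of the normal exponential map agrees with radial parallel transport up to an error of size $r^2$. Since $\Phi$ is parallel, $\Phi-\Phi_0$ vanishes to second order along $S$. Also $D_t^*\Phi_0=\sum t^q\Phi_0^q$. So (R1) and (R2) give
$$\Phi-\Phi_0=O(r^2),\qquad \Phi_{N,t}-\Phi_0=O((t/r)^m)\qquad(2t\le r\le r_0).\tag{1}$$
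Rule (R1) also gives $\Phi_{N,t}=O(1)$ and $d\Phi_{N,t}=O(r)$ on the whole tube.

On $\{2\epsilon\le r\le3\epsilon\}$ we get $\Omega-\Phi=O(e)$. Hence $\Omega$ is well defined, and $d\Omega=O(e/\epsilon)$ with support in $\{r\le3\epsilon\}$.

The metric $g$ is uniformly equivalent to $|dx|^2+\ell^2|dy|^2$. For $r\le Ct$ this follows from compactness, and for larger $r$ from (1). Thus the components of $\Omega$ stay in a compact set of admissible forms, and $\Omega$, $g$ and $*$ are $O(1)$. Finally,
$$|g-g_X|\le C\big((t/r)^m+\epsilon^2\big)\qquad(r\ge2t).\tag{2}$$

## 3. A small primitive of the torsion

Let $d_M$ be the fibrewise differential on $N$. On $N$ we write $\chi$ for $\chi(r)$, extended by zero over the core.

**Lemma 4.** *Let $\alpha$ be a $d_M$-closed fibrewise $p$-form of order $\nu$, $p\geq1$, with coefficients in a vector bundle over $S$. Suppose that $\nu<0$ and $H_c^p(M)=0$, or that $\nu>0$ and $H^p(M)=0$. Then $\alpha=d_M\gamma$ with $\gamma$ of order $\nu$.*

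*Proof.* Smooth families of exact forms have smooth families of primitives, and the same holds with compact supports. This follows from a partition of unity on $S$ and the Čech–de Rham construction [BT].

If $\nu<0$, then
$$\gamma_1=-\int_1^\infty D_R^*(\iota_E\alpha)\,\frac{dR}R\tag{3}$$
is a primitive of order $\nu$ on the end. The remainder $\alpha-d_M(\chi\gamma_1)$ has compact support, so it has a compactly supported primitive.

If $\nu>0$, take any primitive $\gamma$. After subtracting an exact form, found by radial integration, we have $\iota_E\gamma=0$ for $r\ge3$. There $\mathcal L_E\gamma=\iota_E\alpha$, and integration shows that $\gamma$ has order $\nu$. ∎

**Proposition 5.** *For each $\delta\in(0,1)$ there is a 4-form $\phi=O(t^{-\delta}e)$, supported in $\{r\le3\epsilon\}$, with $d\phi=d\Omega$.*

*Proof.* We replace $\Phi_0$ and $\Phi_{N,t}$ by nearby closed forms, and then glue primitives.

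*The cone.* By (A2), $\Phi_0^q=\lim_{R\to\infty} R^{-q}D_R^*\Phi_N^q$, so (A1) also holds for $\Phi_0$. Define closed forms
$$\Psi_0^0=\Phi_0^0,\qquad \Psi_0^q=\tfrac1q\,d\iota_E\Phi_0^q\quad(q>0).$$
By Cartan's formula, $\Phi_0^q-\Psi_0^q=\frac1q\iota_Ed\Phi_0^q$ has vertical degree $\le q-2$. Being homogeneous of degree $q$, it vanishes to second order along $S$. The radial Poincaré lemma therefore gives
$$\Phi-\sum_q\Psi_0^q=d\tau,\qquad\tau=O(r^3).$$

*The model.* We claim that for each $q$ there is a closed form $\Psi^q$ on $N$ such that:

- (a) $\Phi_N^q-\Psi^q$ has vertical degree $\le q-2$;
- (b) $\Psi^q-\Psi_0^q=da^q$ for $r\ge3$, where $a^q$ has order $q-m+\delta$ and vertical degree $\le q-1$.

By (A3), there are only two cases to treat.

Suppose $q\le m-2$, and put $\theta=\Phi_N^q-\chi(\Phi_0^q-\Psi_0^q)$. The 5-form $d\theta$ has vertical degree $\le q-1$ and order $q-m$. As $\dim S=8-m$, it vanishes if $q<m-2$. If $q=m-2$, it is a closed fibrewise $(m-3)$-form with coefficients in $\Lambda^{8-m}T^*S$, and $H_c^{m-3}(M)=H^3(M)^*=0$.

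By Lemma 4, in either case $d\theta=d\gamma$ with $\gamma$ of order $q-m$ and vertical degree $\le q-2$. Take $\Psi^q=\theta-\gamma$. Formula (3), applied to the closed form $\Psi^q-\Psi_0^q$ of negative order $q-m$, gives $a^q$.

Suppose $q=m=4$, and put $\theta=\Phi_N^4-\frac14d(\chi\,\iota_E\Phi_0^4)$. Choose a connection on $N$ equal to the normal connection for $r\geq2$, and let a subscript count vertical legs. On the end,
$$\theta=(\Phi_N^4-\Phi_0^4)+(\Phi_0^4-\Psi_0^4),$$
so $\theta_4$ and $\theta_3$ have order $0$. Since $H^4(M)=0$, Lemma 4 gives $\theta_4=d_Mb$ with $b$ of order $\delta$.

Now $\theta-db$ has vertical degree $\le3$, and $(\theta-db)_3$ is $d_M$-closed because $(d\theta)_4=0$. Since $H^3(M)=0$, it equals $d_Mb'$ with $b'$ of order $\delta$. Take $a^4=b+b'$ and $\Psi^4=d(\frac14\chi\,\iota_E\Phi_0^4+a^4)$. This proves the claim.

*Gluing.* Put $\Psi=\sum t^q\Psi^q$ and $a=\sum t^qa^q$. Each $\Psi^q$ has order $q$, so (R1) gives
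$$\Phi_{N,t}-\Psi=O(r^2),\qquad a=O\big(r\,(t/r)^{m-\delta}\big).$$
On $\{2\epsilon\le r\le3\epsilon\}$ we have $\Psi-\Phi=d(a-\tau)$ and $a-\tau=O(t^{-\delta}e\,\epsilon)$. Let $\Psi'$ be the closed form on $X_t$ that equals $\Psi$ for $r\le2\epsilon$ and equals
$$\Phi+d\big((1-\chi(r/\epsilon))(a-\tau)\big)$$
for $r\ge2\epsilon$. By (R3), $\phi=\Omega-\Psi'$ is as required. ∎

## 4. The projection onto exact forms

Let $P$ be the $L^2(g)$-orthogonal projection onto exact 4-forms on $X_t$. By the Hodge theorem, each smooth $\alpha$ splits uniquely as
$$\alpha=\xi+*\psi,\qquad\xi=P\alpha\text{ exact},\quad\psi\text{ closed}.\tag{4}$$
Define
$$\|\alpha\|_{k,\beta}^2=\sum_{\text{boxes }B}\ell^{-2\beta}\|\alpha\|^2_{H^k(B)},$$
where $H^k(B)$ is the Euclidean Sobolev norm of the components on the unit ball.

**Proposition 6.** *For $k\ge0$ and $-m<\beta<0$, we have $\|P\alpha\|_{k,\beta}\le C\|\alpha\|_{k,\beta}$.*

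*Proof.* **Step 1: reduction to $k=0$.** Choose finitely many vector fields that span $TN$, project to vector fields on $S$, and are dilation invariant on the end. Horizontal lifts and vertical fields will do. Transfer them to $X_t$ and cut them off where $r\asymp r_0$. Add finitely many fixed fields supported in $X\setminus S$, so that the family spans $TX_t$.

In a box of small scale, each of these fields has the form
$$V=a^i(x)\,\partial_{x^i}+b^a(x,y)\,\partial_{y^a}.$$
The coefficients are uniformly bounded in $C^\infty$, and the fields span uniformly. The key point is that $a^i$ does not depend on $y$. Hence
$$\mathcal L_V\,dx^i=\frac{\partial a^i}{\partial x^j}\,dx^j,\qquad \mathcal L_V(\ell\,dy^a)=\ell\,\frac{\partial b^a}{\partial x^j}\,dx^j+\frac{\partial b^a}{\partial y^c}\,(\ell\,dy^c),$$
and no factor $\ell^{-1}$ appears. So $\mathcal L_V$ acts on components as $V$ plus an $O(1)$ matrix. Writing $\mathcal L^I$ for words in these Lie derivatives, we obtain
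$$\|\alpha\|_{k,\beta}\asymp\sum_{|I|\le k}\|\mathcal L^I\alpha\|_{0,\beta}.$$

Apply $\mathcal L^I$ to (4). The form $\mathcal L^I\xi$ is exact and $\mathcal L^I\psi$ is closed, so
$$\mathcal L^I\xi=P\big(\mathcal L^I\alpha-[\mathcal L^I,*]\psi\big).$$
The commutator is a differential operator of order less than $|I|$ with $O(1)$ coefficients, and $\psi=*(\alpha-\xi)$. The case $k=0$ therefore gives
$$\|\xi\|_{k,\beta}\le C\|\alpha\|_{k,\beta}+C\|\xi\|_{k-1,\beta},$$
and induction completes the reduction.

The volume form on a box is comparable to $\ell^m\,dx\,dy$. Hence
$$\|\alpha\|_{0,\beta}\asymp\|\alpha\|_{(s)}:=\|r^{-s}\alpha\|_{L^2},\qquad s=\beta+m/2 .$$
It remains to bound $P$ in these norms for $|s|<m/2$. The case $s=0$ is trivial. Since $P$ is self-adjoint, duality lets us assume $0<s<m/2$.

**Step 2: the orbifold.** Let $P_X$ be the corresponding projection on $X$, where the Hodge theorem also holds [B]. The bound for $P_X$ is a power-weight estimate of the kind introduced by Stein, and has a short dyadic proof.

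Suppose $\xi$ is harmonic on $\{r<4R\}$, with $R\le r_0$. For $p\in S$ put $\hat\xi(p)=\sup_{B(p,3R)}|\xi|$. The mean value inequality in orbifold charts gives $\hat\xi(p)^2\le CR^{-8}\int_{B(p,4R)}|\xi|^2$. Integrating over $S$, we get
$$\int_S\hat\xi^{\,2}\le CR^{-m}\int_{r<4R}|\xi|^2.\tag{5}$$
In particular, $\|\xi\|_{L^2(r\le\rho)}\le C(\rho/R)^{m/2}\|\xi\|_{L^2}$ for $\rho\le3R$.

Let $1_j$ be the indicator function of $\{2^{-j-1}<r\le2^{-j}\}$. The form $P_X\alpha$ is harmonic off the support of $\alpha$. Therefore
$$\|1_iP_X1_j\|_{L^2\to L^2}\le C\,2^{-m|i-j|/2}$$
for $i\ge j$, and also for $i<j$ by self-adjointness. Since $s<m/2$, Young's inequality for sequences gives
$$\|P_X\alpha\|_{(s)}\le C\|\alpha\|_{(s)}.\tag{6}$$

**Step 3: transfer to $X_t$.** Define $f:X_t\to X$ to be $\pi$ on $\{r\le2t\}$, the map $v\mapsto\chi(r/t)\,v$ on $\{2t\le r\le3t\}$, and the identity elsewhere. It lifts locally to smooth maps into orbifold charts, and $|df|\le C$.

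Given a smooth $\alpha$ on $X_t$, regard $\chi(r/2t)\,\alpha$ as a form on $X$. Split it as $\xi+*_X\psi$, with $\xi$ exact and $\psi$ closed. Both $\xi$ and $\psi$ are harmonic on $\{r<4t\}$. On $\{r\le3t\}\subset X_t$ we have $|f^*\xi|\le C\,\hat\xi\circ\pi$ with $R=t$, and likewise for $\psi$. So (5) and (6) give
$$\|f^*\xi\|_{(s)}+\|f^*\psi\|_{(s)}\le C\|\alpha\|_{(s)}.$$

Put $u=\alpha-f^*\xi-*f^*\psi$. As $f^*\xi$ is exact and $f^*\psi$ is closed, $P\alpha=f^*\xi+Pu$. Moreover,
$$|u|\le C\big((t/r)^m+\epsilon^2\big)\big(|\alpha|+|f^*\xi|+|f^*\psi|\big).$$
This is trivial for $r\le6t$. For $r\ge6t$ it follows from $u=(*_X-*)\psi$ and (2). Since $(t/r)^m\le t^sr^{-s}$, we can write $u=u_1+u_2$ with
$$\|u_1\|_{L^2}\le Ct^s\|\alpha\|_{(s)},\qquad\|u_2\|_{(s)}\le C\epsilon^2\|\alpha\|_{(s)}.$$

Because $r\ge t$, we have $\|Pu_1\|_{(s)}\le t^{-s}\|u_1\|_{L^2}$, and the operator norm $K$ of $P$ for $\|\cdot\|_{(s)}$ is finite. We have shown that $K\le C+C\epsilon^2K$. Hence $K\le2C$. ∎

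## 5. Proof of Theorem 1

**The equation.** Put $T=(*-1)P*$. The form $T\alpha$ is anti-self-dual and orthogonal to the harmonic forms. By (4) applied to $*\alpha$, it satisfies $dT\alpha=d\alpha$.

Let $Q(\eta)$ be the remainder in the first-order Taylor expansion of $\Theta(\Omega+\eta)$. For anti-self-dual $\eta$ we have $\Theta(\Omega+\eta)=\Omega+\eta+Q(\eta)$. With $\phi$ from Proposition 5, it follows that
$$d\Theta(\Omega+\eta)=d\big(\eta+T(\phi+Q(\eta))\big).$$
A closed anti-self-dual form is harmonic. So the forms sought in Theorem 1 are exactly the small solutions of
$$\eta=-T\big(\phi+Q(\eta)\big).\tag{7}$$
This is equivalent to the fixed-point problem of [M1].

**Existence.** Fix $k\ge8$, and take $\delta$ so small that $t^{-2\delta}e\to0$. In each box, $Q$ is a fixed smooth function of the components of $\Omega$ and $\eta$, vanishing to second order at $\eta=0$. The space $H^k(B)$ is an algebra on which smooth functions act [T, Ch. 13]. So if $\eta$ and $\eta'$ have $H^k(B)$-norm at most $\sigma\ll1$ in every box, then
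$$\|Q(\eta)-Q(\eta')\|_{k,\beta}\le C\sigma\|\eta-\eta'\|_{k,\beta}.\tag{8}$$
Summing a geometric series over the scales $\ell\le C\epsilon$ gives
$$\|\phi\|_{k,\beta}\le Ct^{-\delta}e\,\epsilon^{-\beta}\qquad(\beta<0).\tag{9}$$

On the ball $\|\eta\|_{k,-\delta}\le t^{-\delta}e$ we may take $\sigma=t^{-2\delta}e\to0$. By Proposition 6, (8) and (9), the right side of (7) is a contraction of this ball. So (7) has a solution $\eta\in H^k\subset C^3$.

**Smoothness.** Let $\pi_-$ be the projection onto anti-self-dual forms. Then
$$\pi_-d^*d\big(\eta+Q(\eta)\big)=-\pi_-d^*d\Omega .$$
On anti-self-dual forms, $\pi_-d^*d=\frac12\Delta$. As $\eta$ is $C^0$-small, this quasilinear system is elliptic, so $\eta$ is smooth.

**Uniqueness.** We have $\|T\|_{L^2\to L^2}\le2$, and pointwise
$$|Q(\eta)-Q(\eta')|\le C(|\eta|+|\eta'|)\,|\eta-\eta'|$$
with a universal $C$. So (7) has at most one solution in a $C^0$-ball of universal radius. In particular, $\eta$ does not depend on $k$ or $\delta$.

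The same bound shows that the linearisation $1+TQ'(\eta)$ is invertible on $L^2$. By elliptic regularity it is invertible on every $H^k$. The implicit function theorem now gives smooth dependence on $t$.

**The estimate.** Let $-m<\beta<0$. Apply Proposition 6 to (7), and absorb the $Q$ term by (8). This gives $\|\eta\|_{k,\beta}\le Ct^{-\delta}e\,\epsilon^{-\beta}$. As $k$ is arbitrary, Sobolev embedding in each box yields
$$\eta=O\big(t^{-\delta}e\,(r/\epsilon)^\beta\big).$$
Take $\beta=-\delta$ for $r\le\epsilon$ and $\beta=\delta-m$ for $r\ge\epsilon$. Then $\eta$, and hence $\Phi_t-\Omega$, is $O(t^{-2\delta}e\,(1+r/\epsilon)^{-m})$. The bound on $d\Omega$ was proved in §2.

**Convergence.** The estimate gives smooth convergence on compact subsets of $X\setminus S$. The map $f$ is a diffeomorphism over $X\setminus S$, and $f^{-1}(S)$ has volume at most $Ct^m$.

Both $X_t$ and $X$ have bounded diameter and contain $Y=\{r\ge3\epsilon\}$ as a $C\epsilon$-dense subset. On $Y$ their metrics agree up to a factor $1+o(1)$. For Gromov–Hausdorff convergence, it thus suffices to push any shortest path with ends in $Y$, in either space, into $Y$ at a cost $o(1)$ in length.

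Consider the maximal subpaths in $\{r<\sqrt\epsilon\}$ that leave $Y$. All but two have length at least $\sqrt\epsilon$, so there are at most $C\epsilon^{-1/2}$ of them. In each, take the part between the first exit from $Y$ and the last return. Replace it by the horizontal lift to $\{r=3\epsilon\}$ of its projection to $S$, followed by an arc of length at most $C\epsilon$ in a fibre. Since $\pi$ is $(1+o(1))$-Lipschitz on $\{r<\sqrt\epsilon\}$, the total cost is $o(1)$. ∎

*Remark.* For existence alone, Steps 2 and 3 of Proposition 6 can be skipped. If $m=4$ and $\frac12<\lambda<1$, the contraction already works with $\beta=-2$, which is the trivial case $s=0$.

## 6. Proof of Proposition 2

**Kronheimer's spaces.** Let $\Gamma\subset\mathrm{Sp}(1)$ act on $\mathbb H$, preserving its hyperkähler structure. Put
$$W=(\mathbb H\otimes_{\mathbb R}\mathfrak u(\mathbb C\Gamma))^\Gamma,\qquad G=\mathrm U(\mathbb C\Gamma)^\Gamma/\mathrm U(1),\qquad Z=(\mathfrak g^*)^G .$$
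The space $W$ has complex structures $I_i$ and Kähler forms $\omega_i=(I_i\cdot,\cdot)$. Its quadratic moment map $\mu$ satisfies $\langle d\mu_i,\xi\rangle=(I_i\xi w,\cdot)$. We use the following results of Kronheimer [K, §§2–3].

- **(K1)** $Z$ is identified with the real Cartan subalgebra of the ADE type of $\Gamma$. Call $z\in\mathbb R^3\otimes Z$ *regular* if no root kills all three components. Then $G$ acts freely on $\mu^{-1}(z)$, and $M_z=\mu^{-1}(z)/G$ is a hyperkähler 4-manifold diffeomorphic to the minimal resolution of $\mathbb C^2/\Gamma$.
- **(K2)** The diagonal matrices form a quaternionic subspace $L\cong\mathbb H$ contained in $\mu^{-1}(0)$. The group $G$ acts freely on $\mu^{-1}(0)\setminus0$, and $L/\Gamma\to M_0$ is a bijection.

Normalise the metric so that $L\cong\mathbb H$ is an isometry. Where $G$ acts freely and $\mu(w)\in\mathbb R^3\otimes Z$, there is the usual orthogonal splitting
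$$W=T_w\oplus\mathfrak gw\oplus\bigoplus_jI_j\mathfrak gw .$$
Here $T_w$ is the tangent space of the quotient, and the last three summands are normal to the level set. Let $p_w$ be the projection onto $T_w$. By (K2), $T_v=L$ for $v\in L\setminus0$.

**The model.** The normaliser of $\Gamma$ in $\mathrm{SO}(4)$ acts on $\mathbb H$, and on $\mathbb C\Gamma$ by conjugation. It therefore acts on all these objects, with $\Gamma$ acting on $W$ through $G$. It is the structure group of the normal bundle of $S$, and its action on $Z$ defines the McKay local system.

In a local normal frame,
$$\Phi|_S=\mathrm{vol}_S-\sum\sigma_i\wedge\omega_i+\tfrac16\sum\omega_i^2,$$
where the $\sigma_i$ frame $\Lambda^2_+T^*S$. The correspondence $\sigma_i\leftrightarrow\omega_i$ is parallel. Write $\zeta=\sum\sigma_i\otimes\zeta_i$, and define locally
$$N_\zeta=\{(x,w):\mu_i(w)=\zeta_i(x)\}/G .$$

Let $\nabla w$ be the covariant differential of $w$ for the normal connection. For a $W$-valued 1-form $\theta$, let $\omega_i[\theta]$ be the 2-form $\omega_i(\theta\,\cdot,\theta\,\cdot)$. The kernel of $p_w\nabla w$ defines a connection on $N_\zeta$. The forms $\omega_i^N=\omega_i[p_w\nabla w]$ are the fibrewise Kähler forms, extended by zero horizontally. Put
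$$\Phi_N=\mathrm{vol}_S-\sum\sigma_i\wedge\omega_i^N+\tfrac16\sum(\omega_i^N)^2 .$$
This form is admissible and independent of the frame. Condition (A3) holds by construction and by (K1).

**Condition (A1).** Work over a point $x_0\in S$, in a frame parallel at $x_0$. The horizontal lift of $\dot x\in T_{x_0}S$ is $(\dot x,u)$, where $u=\sum_jI_j\xi_jw$ and $d\mu_i(u)=d\zeta_i(\dot x)$. This equation says that $\xi_i=\xi(d\zeta_i(\dot x))$, where, for $z\in Z$, the $\mathfrak g$-valued function $\xi(z)$ of $w$ is defined by
$$(\xi(z)w,\xi'w)=\langle z,\xi'\rangle\qquad\text{for all }\xi'\in\mathfrak g .$$

The derivative of the fibrewise form $\omega_i^N$ along this lift is $d\iota_u\omega_i$, restricted to the level set. There $\iota_u\omega_i=-(\xi_iw,\cdot)$. Since $\mathfrak gw\perp T_w$, the derivative equals $F(d\zeta_i(\dot x))$, where
$$F(z)=-2\,(\xi(z)\,\cdot,\cdot)\big|_{T_w}.$$
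This 2-form is invariant under every $I_j$, so it is anti-self-dual, as observed in [GN].

The forms $\omega_i^N$ are closed on the fibres. So the only components that (A1) still requires to vanish are
$$-\sum\sigma_i\wedge F(d\zeta_i)=-F(d\zeta)\qquad\text{and}\qquad\tfrac13\sum F(d\zeta_i)\wedge\omega_i^N .$$
The first vanishes because $\zeta$ is closed. The second vanishes because $F$ is anti-self-dual.

**Condition (A2).** We follow Kronheimer's construction of the chart at infinity. Let $v\in L\setminus0$ and $|z|\ll|v|^2$. The implicit function theorem gives a unique small
$$n(v,z)\in\bigoplus_jI_j\mathfrak gv\subset L^\perp\qquad\text{with}\qquad\mu(v+n)=z .$$
It is equivariant, and satisfies $n(v,0)=0$ and $n(Rv,R^2z)=R\,n(v,z)$.

By (K2), the map $([v],z)\mapsto[v+n]\in\bigcup_zM_z$ is a local diffeomorphism along $z=0$ and is bijective there. By compactness modulo scaling, it is a diffeomorphism between conical neighbourhoods of $M_0\setminus0$. Taking $z=\zeta(x)$ identifies $\{r>R_0\}\subset N_0$ with the complement of a compact set in $N_\zeta$. In particular, $N_\zeta\to S$ is a fibre bundle.

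In this chart $w=v+n$. By homogeneity, $n$ has order $-1$ and $p_w-p_v$ has order $-2$. Hence
$$\theta:=(1-p_w)\nabla w=(p_v-p_w)\nabla v+(1-p_w)\nabla n$$
has order $-1$. The splittings $L\oplus L^\perp$ and $T_w\oplus T_w^\perp$ are quaternionic, so
$$\omega_i^N=\omega_i[\nabla v]+\omega_i[\nabla n]-\omega_i[\theta].$$
The first term is the corresponding form on $N_0$ and has order $2$. The other two have order $-2$. This gives (A2). ∎

## 7. Proof of Corollary 3

This section only translates Theorem 1 into the norms of [M1, §4.3]. These are built as follows. Cut a form $u$ off, at scale $\epsilon$, to a piece $u'$ supported in $\{r\le4\epsilon\}$ and a piece $u''$ supported in $\{r\ge\epsilon\}$. Let $\Pi$ be the fibrewise $L^2$-projection onto the $L^2$-harmonic forms of the fibres of $(N,\Phi_{N,t})$. For $1-m<\beta<0$, these forms give both the vertical kernel at rate $\beta$ and, by duality, the vertical cokernel at rate $\beta-1$.

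The norm of $u$ at rate $\beta'\in\{\beta,\beta-1\}$ is the sum of:

- the Hölder norms of $u''$ and $u'-\Pi u'$ with weight $r^{-\beta'}$, which are at most $CA$ for a form that is $O(Ar^{\beta'})$;
- $t^{-\kappa}$ times the Hölder norm on $S$ of the coefficients of $\Pi u'$ in $L^2$-orthonormal frames.

The fibres are Ricci-flat ALE manifolds, because (A1) makes $\mathbb R^{8-m}\times M$ torsion-free. On such a manifold, $L^2$-harmonic forms decay like $r^{-m}$, with the corresponding decay of all derivatives [KP, §4]. They are the kernels, of constant dimension, of a smooth Fredholm family at rate $\delta-m$. So they have local orthonormal frames
$$h=O\big(t^{-m/2}(t/r)^{m-\delta}\big).$$

Suppose $u'=O(A)$. Summing over scales, the fibre integrals $\langle u',h\rangle$ and their derivatives on $S$ are bounded by
$$CA\,t^{-m/2}\sum_{\ell\le C\epsilon}\ell^m(t/\ell)^{m-\delta}\le CA\,t^{m/2-\delta}.$$
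Hence $\Pi u'=O(At^{-\delta}(t/r)^{m-\delta})$. For small $\delta$, the total contribution of $u'$ is therefore at most
$$CA\,t^{-\delta}\big(\epsilon^{-\beta'}+t^{m/2-\kappa}\big).$$

For $u=d\Omega$ take $A=e/\epsilon$ and $\beta'=\beta-1$. For $u=\Phi_t-\Omega$ take $A=t^{-\delta}e$ and $\beta'=\beta$. In both cases $u''=O(A(r/\epsilon)^{\beta'})$, by Theorem 1 and the support of $d\Omega$. So both norms are at most
$$Ct^{-2\delta}\,\big(\epsilon^2+(t/\epsilon)^m\big)\big(\epsilon^{-\beta}+t^{m/2-\kappa}\epsilon^{-1}\big).$$
Expanding the product gives exactly the four exponents in the statement, and $\delta>0$ is arbitrary. ∎
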